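# A short proof of the invariance principle for the nonlinear stochastic heat equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Joseph proved that a lattice heat equation with a Lipschitz coefficient and i.i.d. noise converges in law, with moments, to the fractional stochastic heat equation. We give a short proof from textbook tools. The lattice and continuum equations are fixed-point problems with a common contraction constant, and their Picard iterates converge one at a time. The proof uses no regularity estimate for either solution, no tightness and no quantitative limit theorem. It also weakens the hypotheses: noise of finite variance is enough for convergence in law.

## 1. Introduction

### Setting

Fix $1<\alpha\le2$, $\nu>0$, and a function $\sigma:\mathbb R\to\mathbb R$ with Lipschitz constant $L$. Let $P$ be a probability distribution on $\mathbb Z$ with mean $\mu$, characteristic function $\phi$, and convolution powers $P_N$. Assume that

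$$
|\phi(\theta)|<1\quad(0<|\theta|\le\pi),\qquad
\tilde\phi(\theta):=e^{-\mathrm i\mu\theta}\phi(\theta)=1-\nu|\theta|^\alpha+o(|\theta|^\alpha)\quad(\theta\to0).\tag{1}
$$

Let $\xi_i(k)$, for $i\ge0$ and $k\in\mathbb Z$, be i.i.d. with mean $0$ and variance $1$. Let $W$ be a white noise on $D=(0,\infty)\times\mathbb R$. Let $v_0$ be a measurable random function on $\mathbb R$, independent of both noises. We write $[\cdot]$ for the floor function and $\|\cdot\|_p$ for the norm of $L^p=L^p(\Omega)$.

For $n\ge1$ put $h=n^{-1/\alpha}$, so that $(nh)^{-1/2}=n^{-(\alpha-1)/2\alpha}$. The lattice equation is

$$
u_{i+1}(k)=\sum_lP(l-k)\,u_i(l)+(nh)^{-1/2}\sigma(u_i(k))\,\xi_i(k),\qquad u_0(k)=v_0(hk),\tag{2}
$$

and its rescaled solution is

$$
U_n(t,x)=u_{[nt]}\big([x/h]-[\mu nt]\big).
$$

Let $G_t(x)=\frac1{2\pi}\int e^{-\mathrm i\theta x-\nu t|\theta|^\alpha}d\theta$ be the stable density. The limit $v$ is the mild solution [10] of $\partial_tv=-\nu(-\Delta)^{\alpha/2}v+\sigma(v)\dot W$:

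$$
v(t,x)=\int G_t(y-x)v_0(y)\,dy+\int_0^t\!\!\int G_{t-s}(y-x)\,\sigma(v(s,y))\,W(ds\,dy).\tag{3}
$$

We write $g_n$ and $g$ for the fields $U_n$ and $v$ in the noiseless case $\sigma=0$.

### Previous results

**Joseph's theorem** [4, Theorem 1.1] makes the following assumptions:

- the remainder in (1) is $O(|\theta|^{\alpha+a})$ for some $a>0$;
- $\|\xi\|_{2+\kappa}<\infty$, and $m\ge1$ is an integer with $2m<2+\kappa$;
- $v_0$ is continuous, with $\sup_x\|v_0(x)\|_{2m}<\infty$.

It asserts that $U_n(z)\Rightarrow v(z)$ and $\mathbb E|U_n(z)|^{2m}\to\mathbb E|v(z)|^{2m}$ for every $z\in D$.

For constant $\sigma$, convergence in law follows from the Lindeberg–Feller theorem, as in Seppäläinen and Zhai [7]. For linear $\sigma$, it follows from chaos expansions, as in Alberts, Khanin and Quastel [1] and Caravenna, Sun and Zygouras [3]. Bardina, Jolis and Quer-Sardanyons [2] treat non-Gaussian approximations of additive noise. Joseph, Khoshnevisan and Mueller [5] treat general $\sigma$ for lattice systems driven by Brownian motions.

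For general $\sigma$ and general $\xi$, the proof in [4] is the only one I know. It sums the noise over blocks of size $n^\theta\times n^\gamma$, couples the block sums to Gaussians, and passes through five intermediate random fields. The errors are controlled by a non-uniform Berry–Esseen bound, a local limit theorem with a rate, potential kernel and large deviation bounds, and Hölder estimates for both solutions.

### The result

**Theorem.** *Let $p\ge2$ be real. Assume (1), $\|\xi\|_p<\infty$, and $M:=\sup_x\|v_0(x)\|_p<\infty$. Then $W$ and, for each $n$, a copy of the array $\xi$ can be placed on one probability space, independently of $v_0$, so that the following hold for every $z\in D$.*

**(a)** *If $x\mapsto v_0(x)$ is continuous in $L^p$, then $U_n(z)\to v(z)$ in $L^p$.*

**(b)** *If $v_0$ has continuous paths, then $U_n(z)\to v(z)$ in $L^q$ for every $q<p$.*

**(c)** *If $v_0$ has continuous paths and $\mathbb E|g_n|^p\to\mathbb E|g|^p$ pointwise on $D$, then $U_n(z)\to v(z)$ in $L^p$.*

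*In each case the finite-dimensional distributions converge, as do the absolute moments of the stated orders.*

Joseph's theorem is the case $p=2m$. Its hypothesis that $v_0$ is "continuous" has two readings, and we cover both.

If it means continuity in $L^{2m}$, then (a) gives the whole theorem. This includes all bounded continuous deterministic data. It also includes all path-continuous data for which $|v_0(x)|^{2m}$ is uniformly integrable over bounded sets of $x$.

If it means only continuity of paths, then (b) gives convergence in law and of all moments below order $2m$. By (c), the $2m$-th moments converge for every $\sigma$ if and only if they converge for $\sigma=0$. This proviso cannot be removed: Section 5 shows that, under this reading, the $2m$-th moment assertion of [4] can fail for $\sigma=0$.

### What is new

The main contribution is the proof, which needs none of the estimates listed above. We couple the noises by Skorokhod's representation theorem. Such a coupling need not respect time, so we cannot subtract the two equations and apply Gronwall's lemma. We compare Picard iterates instead, which lets us estimate each stochastic integral in its own filtration.

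The argument removes the extra moment of $\xi$, the restriction to even integer exponents, and the power remainder in (1). Unlike the proof in [4], it gives no rate of convergence.

The ingredients are classical. Lemma 1 contains the usual proof of Gnedenko's local limit theorem. Lemma 3 is a version of Skorokhod's lemma on limits of stochastic integrals [8]; see also Kurtz and Protter [6]. It is proved with the delayed averages familiar from the construction of the Itô integral. Passing to a limit through Picard iterates is a known device for Gaussian noises; see, for example, Tao [9]. All three lemmas are proved in full below.

Besides the basic theory of (3), we use Lindeberg's central limit theorem, Skorokhod's representation theorem, and two standard facts.

* **Burkholder's inequality.** For $p\ge2$ there is a constant $b_p$ such that $\|\sum d_j\|_p^2\le b_p^2\sum\|d_j\|_p^2$ for martingale differences $d_j$, and $\|\int f\,dW\|_p^2\le b_p^2\int_D\|f(z)\|_p^2\,dz$ for adapted $f$.
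* **The Riesz–Scheffé lemma.** Let $1\le p<\infty$. If $Y_n\to Y$ almost everywhere or in measure, and $\|Y_n\|_p\to\|Y\|_p<\infty$, then $Y_n\to Y$ in $L^p$.

## 2. One form for both equations

The index $n=\infty$ denotes the continuum: $U_\infty=v$, $g_\infty=g$, $W_\infty=W$, and $I_\infty(f)=\int f\,dW$. All random fields are taken in jointly measurable versions. Let $H=L^2(D;L^p)$, with norm

$$
\|f\|_H^2=\int_D\|f(z)\|_p^2\,dz .
$$

For finite $n$, the field $U_n$ equals $u_i(k)$ on the *cell*

$$
C_{i,k}=\{(t,x)\in D:\ [nt]=i,\ [x/h]-[\mu nt]=k\}.
$$

The cells partition $D$. Each has area $h/n$, diameter $O(h)$, and nonempty interior. Write $\xi_C=\xi_i(k)$ for $C=C_{i,k}$, and define

$$
I_n(f)=\sum_C\xi_C\,|C|^{-1/2}\int_Cf(z)\,dz,\qquad W_n(Q)=I_n(\mathbf 1_Q).
$$

Let $\mathcal F^n_t$ be generated by $v_0$ and the rows $\xi_j(\cdot)$ with $j<[nt]$. Let $\mathcal F_t^\infty$ be generated by $v_0$ and $W$ up to time $t$. Call $f$ *$n$-adapted* if $f(t,x)$ is $\mathcal F^n_t$-measurable for all $(t,x)$. With $B=b_p\|\xi\|_p\ge b_p$, we have

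$$
\|I_n(f)\|_p\le B\|f\|_H\qquad\text{for all $n\le\infty$ and all $n$-adapted $f\in H$.}\tag{4}
$$

For $n=\infty$ this is Burkholder's inequality. For finite $n$, any finitely many terms of $I_n(f)$, listed row by row, are martingale differences. By independence and Cauchy–Schwarz, the term of a cell $C$ has squared $L^p$ norm at most $\|\xi\|_p^2\int_C\|f(z)\|_p^2\,dz$. Burkholder's inequality then gives both the convergence of the series and (4).

For $z=(t,x)\in C_{i,k}$ and $(s,y)\in C_{j,l}$, define

$$
K_n^z(s,y)=h^{-1}P_{i-1-j}(l-k)\,\mathbf 1_{j<i},\qquad K_\infty^z(s,y)=G_{t-s}(y-x)\,\mathbf 1_{s<t}.
$$

By induction on $i$, we have $\sup_k\|u_i(k)\|_p<\infty$, the series in (2) converge absolutely in $L^p$, and

$$
u_i(k)=\sum_lP_i(l-k)v_0(hl)+(nh)^{-1/2}\sum_{j<i}\sum_lP_{i-1-j}(l-k)\,\sigma(u_j(l))\,\xi_j(l).
$$

This identity and (3) say that, for every $n\le\infty$,

$$
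U_n=\Phi_n(U_n),\qquad\text{where}\quad\Phi_n(f)(z)=g_n(z)+I_n\big(K_n^z\,\sigma(f)\big).\tag{5}
$$

Note that $\|g_n(z)\|_p\le M$, and that $\Phi_n$ preserves $n$-adaptedness.

## 3. Convergence of kernels, noises and integrals

**Lemma 1.** *Let $z=(t,x)\in D$.*

1. *For all $n\le\infty$, $\int K_n^z(s,y)^2\,dy\le c_0(t-s)^{-1/\alpha}\mathbf 1_{s<t}$, with $c_0$ independent of $n,z,s$.*
2. *$K_n^z\to K_\infty^z$ in $L^2(D)$.*
3. *If $v_0$ is continuous in $L^p$, then $g_n(z)\to g(z)$ in $L^p$.*

*Proof.* By (1) and compactness, $|\phi(\theta)|\le e^{-c|\theta|^\alpha}$ on $[-\pi,\pi]$ for some $c>0$. Fourier inversion gives

$$
h^{-1}P_N(l)=\frac1{2\pi}\int_{|\theta|\le\pi/h}e^{-\mathrm i\theta h(l-\mu N)}\,\tilde\phi(h\theta)^N\,d\theta .
$$

The integrand is bounded in modulus by $e^{-c|\theta|^\alpha N/n}$. Hence $h^{-1}P_N(l)\le c_1((N+1)/n)^{-1/\alpha}$, the case $N=0$ being trivial. By (1) and dominated convergence,

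$$
h^{-1}P_N(l)\to G_\tau(w)\qquad\text{whenever } N/n\to\tau>0\text{ and }h(l-\mu N)\to w.\tag{6}
$$

In the definition of $K_n^z(s,y)$, put $N=i-1-j$. If $N\ge0$, then $t-s\le2(N+1)/n$. So for $s<t$ we have $K_n^z(s,y)\le c_0(t-s)^{-1/\alpha}$, and the same holds for $n=\infty$ by scaling. Part 1 follows, because $K_n^z(s,\cdot)$ is either zero or a probability density.

For fixed $s<t$ and $y$, we have $N/n\to t-s$ and $h(l-k-\mu N)=y-x+O(h)$. By (6), $K_n^z(s,\cdot)\to K_\infty^z(s,\cdot)$ pointwise. The convergence holds in $L^1(\mathbb R)$ by Riesz–Scheffé, and then in $L^2(\mathbb R)$ because these functions are uniformly bounded. Since $\alpha>1$, part 1 allows dominated convergence in $s$. This proves part 2.

In the same way, the probability densities $\rho_n(y)=h^{-1}P_i([y/h]-k)$ converge to $\rho(y)=G_t(y-x)$ in $L^1(\mathbb R)$. Since $g_n(z)=\int\rho_n(y)\,v_0(h[y/h])\,dy$,

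$$
\|g_n(z)-g(z)\|_p\le M\int|\rho_n-\rho|+\int\rho(y)\,\big\|v_0(h[y/h])-v_0(y)\big\|_p\,dy .
$$

The last term tends to $0$ by dominated convergence, which proves part 3. ∎

A *dyadic square* is a set $[a,a+\delta)\times[b,b+\delta)\subset D$, where $\delta\in\{1,\frac12,\frac14,\dots\}$ and $a,b\in\delta\mathbb Z$.

**Lemma 2.** *The noises can be placed on one probability space so that $W_n(Q)\to W(Q)$ in $L^p$ for every dyadic square $Q$.*

*Proof.* Let $\psi$ be a finite linear combination of indicators of dyadic squares. Then $I_n(\psi)=\sum_Ca_C\xi_C$, where $a_C=|C|^{-1/2}\int_C\psi$. We have $\max_C|a_C|\le(h/n)^{1/2}\sup|\psi|\to0$. Also $\sum_Ca_C^2\to\int\psi^2$, because the cells on which $\psi$ is not constant have total area $O(h)$. By Lindeberg's theorem, $I_n(\psi)\Rightarrow I_\infty(\psi)$.

By the Cramér–Wold device, the countable family $(W_n(Q))_Q$ converges in law to $(W(Q))_Q$ in the product topology. Skorokhod's representation theorem gives copies of these families that converge almost surely. The families determine the noises. Indeed, each cell $C$ contains a dyadic square $Q$, and then $\xi_C=|C|^{1/2}W_n(Q)/|Q|$. For $W$, the indicators of dyadic squares span a dense subspace of $L^2(D)$.

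It remains to check that $|W_n(Q)|^p$ is uniformly integrable in $n$. Given $\varepsilon>0$, truncate and centre to write $\xi=\xi'+\xi''$, where both parts have mean zero, $\xi'$ is bounded, and $\|\xi''\|_p\le\varepsilon$. Apply the proof of (4) to $\xi'$ with exponent $2p$, and to $\xi''$ with exponent $p$. It shows that $W_n(Q)$ is the sum of a term bounded in $L^{2p}$ uniformly in $n$ and a term of $L^p$ norm at most $b_p|Q|^{1/2}\varepsilon$. Uniform integrability follows. ∎

From now on we work on the product of this space with a space carrying $v_0$.

**Lemma 3.** *Let $f_n\in H$ be $n$-adapted for each $n\le\infty$. If $f_n\to f_\infty$ in $H$, then $I_n(f_n)\to I_\infty(f_\infty)$ in $L^p$.*

*Proof.* Fix a dyadic $\delta<1$. Let $Q$ range over the finitely many dyadic squares of side $\delta$ in $[\delta,1/\delta)\times[-1/\delta,1/\delta)$. On each square, replace $f$ by its average over the preceding square:

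$$
A_\delta f=\sum_Qf^Q\,\mathbf 1_Q,\qquad f^Q=\delta^{-2}\int_{Q-(\delta,0)}f(z)\,dz .
$$

By Cauchy–Schwarz, $\|A_\delta f\|_H\le\|f\|_H$. As $\delta\to0$, we have $A_\delta f\to f$ in $H$ for continuous compactly supported $f:D\to L^p$, and hence, by density, for every $f\in H$.

Because of the delay, $A_\delta f_n$ is $n$-adapted, and $f_n^Q$ is independent of $W_n(Q)$. Moreover,

$$
I_n(A_\delta f_n)=\sum_Qf_n^Q\,W_n(Q)\qquad(n\le\infty).
$$

In each term both factors converge in $L^p$, so the product converges in probability. By independence, its norm converges too:

$$
\|f_n^QW_n(Q)\|_p=\|f_n^Q\|_p\,\|W_n(Q)\|_p\longrightarrow\|f_\infty^Q\|_p\,\|W(Q)\|_p=\|f_\infty^QW(Q)\|_p .
$$

By Riesz–Scheffé, each term converges in $L^p$. Thus $I_n(A_\delta f_n)\to I_\infty(A_\delta f_\infty)$ in $L^p$. Now apply (4) to $f_n-A_\delta f_n$ for each $n\le\infty$ to get

$$
\limsup_{n\to\infty}\|I_n(f_n)-I_\infty(f_\infty)\|_p\le2B\,\|f_\infty-A_\delta f_\infty\|_H .
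$$

Let $\delta\to0$. ∎

## 4. Proof of the theorem

**Step 1: Picard iteration converges uniformly in $n$.** For $\lambda>0$ put

$$
\|f\|_*=\sup_{(t,x)\in D}e^{-\lambda t}\|f(t,x)\|_p .
$$

By (4) and Lemma 1(1), any $n$-adapted fields $f,f'$ of finite norm satisfy

$$
\|\Phi_n(f)-\Phi_n(f')\|_*^2\le\Big(B^2L^2c_0\int_0^\infty e^{-2\lambda s}s^{-1/\alpha}\,ds\Big)\|f-f'\|_*^2 .
$$

Fix $\lambda$ so large that the bracket is at most $1/4$. Then every $\Phi_n$, $n\le\infty$, is a contraction with constant $1/2$. The same estimates give

$$
\|\Phi_n(0)(t,x)\|_p\le M+B|\sigma(0)|\Big(c_0\int_0^ts^{-1/\alpha}\,ds\Big)^{1/2},
$$

so $R:=\sup_{n\le\infty}\|\Phi_n(0)\|_*$ is finite.

The iterates $U_n^0=0$, $U_n^{r+1}=\Phi_n(U_n^r)$ therefore converge to a fixed point of $\Phi_n$, and this fixed point is $U_n$. For $n=\infty$ this is the usual construction of the mild solution. For finite $n$, equation (5) determines its solution row by row. Consequently, for all $n\le\infty$ and $r\ge0$,

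$$
\|U_n^r\|_*\le2R,\qquad\|U_n-U_n^r\|_*\le2^{1-r}R.\tag{7}
$$

**Step 2: each iterate converges.** Suppose that

$$
g_n(z)\to g(z)\ \text{ in $L^p$, for every } z\in D.\tag{8}
$$

We show by induction on $r$ that $U_n^r(z)\to U_\infty^r(z)$ in $L^p$ for every $z\in D$. This is trivial for $r=0$. Assume it for $r$, and fix $z=(t,x)$. The kernels vanish after time $t$, so (7) gives

$$
\begin{aligned}
\big\|K_n^z\sigma(U_n^r)-K_\infty^z\sigma(U_\infty^r)\big\|_H
\le{}&\big(|\sigma(0)|+2LRe^{\lambda t}\big)\,\|K_n^z-K_\infty^z\|_{L^2(D)}\\
&+L\Big(\int_DK_\infty^z(z')^2\,\|U_n^r(z')-U_\infty^r(z')\|_p^2\,dz'\Big)^{1/2}.
\end{aligned}
$$

The first term tends to $0$ by Lemma 1(2). The second tends to $0$ by the induction hypothesis, (7), and dominated convergence. Lemma 3 and (8) now give $U_n^{r+1}(z)\to U_\infty^{r+1}(z)$ in $L^p$, which completes the induction.

Together with (7), this yields

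$$
\limsup_{n\to\infty}\|U_n(z)-v(z)\|_p\le2^{2-r}Re^{\lambda t}\qquad\text{for every } r.
$$

Hence **(8) implies that $U_n(z)\to v(z)$ in $L^p$ for every $z\in D$.**

**Step 3: the initial data.**

(a) Condition (8) holds by Lemma 1(3).

(b) Given $\varepsilon>0$, choose constants $M_j$ so large that the event

$$
\Gamma=\Big\{\sup_{|x|\le j}|v_0(x)|\le M_j\ \text{ for all } j\ge1\Big\}
$$

has probability at least $1-\varepsilon$. By bounded convergence, $\mathbf 1_\Gamma v_0$ is continuous in $L^p$, so (a) applies to it.

Since $\Gamma\in\mathcal F_0^n$, we have $\mathbf 1_\Gamma I_n(f)=I_n(\mathbf 1_\Gamma f)$ for all $n\le\infty$. By induction, the Picard iterates with data $v_0$ and with data $\mathbf 1_\Gamma v_0$ agree on $\Gamma$, and hence so do the solutions. Thus $\mathbf 1_\Gamma(U_n(z)-v(z))\to0$ in $L^p$.

As $\varepsilon$ is arbitrary, $U_n(z)\to v(z)$ in probability. The sequence is bounded in $L^p$ by (7), so it converges in $L^q$ for every $q<p$.

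(c) By (b) with $\sigma=0$, we have $g_n(z)\to g(z)$ in probability. The hypothesis and Riesz–Scheffé then give (8). ∎

## 5. The proviso in (c) is needed

This section is not used in the proof. It shows that continuous paths and $\sup_x\|v_0(x)\|_p<\infty$ do not by themselves imply convergence of the $p$-th moment. In [4], the step affected is the use of dominated convergence for the noiseless term at the end of Section 3.

Take $\sigma=0$ and any walk satisfying (1). Then

$$
U_n(1,0)=\int v_0\,d\pi_n,\qquad v(1,0)=\int v_0\,d\pi,
$$

where $\pi_n$ is a probability measure on $h\mathbb Z$ and $\pi(dy)=G_1(y)\,dy$. By Lemma 1(3), applied to deterministic data, $\pi_n\Rightarrow\pi$.

We construct integers $n_1<n_2<\cdots$ and continuous functions $f_j:\mathbb R\to[0,1]$, with disjoint compact supports $S_j$, such that

$$
\pi(S_j)\le2^{-j-2},\qquad\int f_j\,d\pi_{n_j}\ge\tfrac12 .
$$

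At stage $j$, the closed set $F=S_1\cup\dots\cup S_{j-1}$ has $\pi(F)<1/4$. By the portmanteau theorem, $\pi_{n_j}(F)<1/2$ for a sufficiently large $n_j$. So finitely many points outside $F$ carry $\pi_{n_j}$-mass at least $1/2$. Let $f_j$ be a sum of sufficiently narrow tents of height $1$ centred at these points.

Let $J$ be independent of the noises, with $\mathbb P(J=j)=2^{-j}$ for $j\ge1$, and put $v_0=2^{J/p}f_J$. This function has continuous paths, and $\mathbb E|v_0(x)|^p=\sum_jf_j(x)^p\le1$. However,

$$
\mathbb E|v(1,0)|^p=\sum_j\Big(\int f_j\,d\pi\Big)^p\le4^{-p},
\qquad
\mathbb E|U_{n_j}(1,0)|^p\ge\Big(\int f_j\,d\pi_{n_j}\Big)^p\ge2^{-p}\quad\text{for all } j.
$$

So $\mathbb E|U_n(1,0)|^p$ does not converge to $\mathbb E|v(1,0)|^p$.
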